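# Directed univalence for cocartesian families in any ∞-topos with an interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavallo, Riehl and Sattler proved directed univalence, naturally up to homotopy, for left fibrations of simplicial objects in an ∞-topos. We prove a fully coherent form for cocartesian families in any ∞-topos with an interval satisfying Phoa's principle. We obtain directed univalent universes of categories and of groupoids in simplicial and in cubical objects of every ∞-topos, and in toposes where cubes do not detect equivalences. We also prove two sharpness results.

## 1. Introduction

### Previous results

Let $\mathcal E$ be an ∞-topos and $U$ the base of the universal left fibration in the ∞-topos $s\mathcal E$ of simplicial objects. The main theorem of Cavallo–Riehl–Sattler [CRS] gives equivalences
$$U^{\Delta^n}\simeq \mathsf{Fun}_n:=\sum_{A_0,\dots,A_n:U}(A_0\to A_1)\times\dots\times(A_{n-1}\to A_n),$$
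natural in $[n]$ up to homotopy. They leave cocartesian fibrations to future work. The other strongest results are the following.

- Weaver–Licata [WL] prove directed univalence for covariant families in bicubical sets.
- Gratzer–Weinberger–Buchholtz construct directed univalent universes of groupoids [GWB1] and of categories [GWB2]. They use modalities, a right adjoint to $(-)^I$, and an axiom that cubes detect equivalences. Their model is cubical spaces, and [CRS] note that it is unclear whether it extends to other ∞-toposes of cubical objects.
- Martini [M] extends Lurie's straightening theorem [HTT] to categories internal to an ∞-topos. Cisinski–Nguyen [CN] prove directed univalence for the universal cocartesian fibration of quasicategories.
- Sattler–Wärn [SW] give a model-independent construction. They assume descent for left fibrations and that the walking arrow detects equivalences of categories.

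All these results use a simplicial or cubical presentation, or assume that such shapes detect equivalences. We remove this assumption.

### New results

An **interval** in an ∞-topos $\mathcal X$ is a 0-truncated bounded distributive lattice $I$ satisfying, internally, $0\ne1$ and *Phoa's principle*:
$$f(t)=f(0)\vee(t\wedge f(1))\qquad\text{for all } f:I\to I.$$
Put $\Delta^n=\{x_1\ge\dots\ge x_n\}\subseteq I^n$. In §2 we define the ∞-category $\mathrm{Coc}(X)$ of cocartesian families and cocartesian functors over any $X\in\mathcal X$, and its full subcategory $\mathrm{Left}(X)$ of left families.

**Theorem A.** In every ∞-topos with an interval there are equivalences of ∞-categories
$$\mathrm{Fun}([n],\mathrm{Coc}(\Gamma))\simeq \mathrm{Coc}(\Gamma\times\Delta^n),\qquad \mathrm{Fun}([n],\mathrm{Left}(\Gamma))\simeq \mathrm{Left}(\Gamma\times\Delta^n).$$
They are natural equivalences of functors of $(\Gamma,[n])\in\mathcal X^{op}\times\mathbf\Delta^{op}$. For $n=1$ the inverse is cocartesian transport.

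To state this for universes, fix a univalent universe $\mathcal U$. Assume that its families, called *small*, are closed under finite limits and under $A\mapsto((i=0)\to A)$ for $i:I$. The universes of [Sh] qualify. A class of families is *local* if membership can be checked after pullback along a jointly effective-epimorphic set of maps. Define
$$\mathsf{Fun}^{coc}_n(\Gamma)=\mathrm{Map}([n],\mathrm{Coc}^{sm}(\Gamma)),\qquad \mathsf{Fun}^{left}_n(\Gamma)=\mathrm{Map}([n],\mathrm{Left}^{sm}(\Gamma)).$$
When $U$ classifies small left families, the second presheaf is represented by the type $\mathsf{Fun}_n$ above.

**Theorem B.** Suppose cocartesian families form a local class. Then the small ones have a classifier $U_{coc}\subseteq\mathcal U$, and:

1. $U_{coc}^{\Delta^\bullet}\simeq\mathsf{Fun}^{coc}_\bullet$ as simplicial objects.
2. $U_{coc}$ is a Rezk type.
3. $\mathrm{Coc}^{sm}(\Gamma\times|\mathcal C|)\simeq\mathrm{Fun}(\mathcal C,\mathrm{Coc}^{sm}(\Gamma))$ for every small ∞-category $\mathcal C$, where $|\mathcal C|=\operatorname{colim}_{[n]\to\mathcal C}\Delta^n$.

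The same holds for left families. Both classes are local in the following cases, for every ∞-topos $\mathcal E$.

- **(a)** $\mathcal X=s\mathcal E$. Here left families are the left fibrations of [CRS], and cocartesian families are the usual cocartesian fibrations, over arbitrary simplicial objects (Proposition 8).
- **(b)** $\mathcal X=\mathrm{Fun}(\mathcal A^{op},\mathcal E)$, where $\mathcal A$ is small with finite products and $I$ comes from a representable interval in $\mathrm{PSh}(\mathcal A)$. For the category of posets $[1]^n$, which gives cubical objects, every covariant family is a left family.

Case (a) makes the main theorem of [CRS] fully coherent and proves its cocartesian version. In that case one could also start from Martini's theorem. Our proof of Theorem A needs no presentation of $\mathcal X$. Case (b) gives the theorem of [CRS] for cubical objects in any ∞-topos. We do not claim that locality holds for every interval. Theorem A does not need it.

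**Theorem C (sharpness).**

1. Let $E$ be a family of simplicial Rezk types over an arbitrary $B$. Suppose there are equivalences $\hom_B(a,b)\simeq(E(a)\to E(b))$, for $a,b:B$, preserving identities. Then $E$ is covariant.
2. There is a presheaf ∞-topos with a linearly ordered interval in which two inequivalent covariant families over $I$ have the same end fibres and the same transport function.

By (1), one cannot use all functions in place of cocartesian functors in Theorem B. It is observed in [GWB2] that no *category* can have all function types of categories as hom types; (1) assumes nothing about $B$. By (2), the theorem of [CRS] is false for general intervals if all covariant families are allowed, so condition (C2) below cannot be dropped.

**Ideas used.** The functor in Theorem A is the directed Glue construction of [WL, GWB1], in the weighted-limit form of [CRS]. Simplicial types come from [GWB1]. The definition of cocartesian families is modelled on [BW, GWB2]. Condition (C2) is a relative, order-dual form of the *based Segal* condition of Pugh–Sterling [PS], studied further in [BSWY]. The key step is Proposition 7, which derives from (C2) the detection of equivalences that we need.

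## 2. Cocartesian families

We use the internal language of $\mathcal X$ [Sh]. Thus "for all $u:I\to X$" ranges over generalized elements of $X^I$. We use this language to define objects and maps and to check their properties. The infinite coherence is handled externally in §4.

A *family* over $X$ is an object $M\in\mathcal X_{/X}$. Given $u:K\to X$, write $M[K]=\prod_{k:K}M(uk)$. Unions of subtypes are pushouts, so
$$M[K'\cup K'']\simeq M[K']\times_{M[K'\cap K'']}M[K''].$$

An *arrow* in a type is a map from $I$. An element $a$ is *initial* if every $\hom(a,b)$ is contractible. Write $a/A=\sum_b\hom_A(a,b)$.

A type is *Rezk* if it is internally local for $\Lambda^2_1\to\Delta^2$ and $\mathbb E\to1$, where $\mathbb E$ is the walking bi-invertible arrow. Rezk types are closed under dependent products and pullbacks. Their composition is associative and unital, and isomorphisms correspond to identifications [RS; GWB1, §2]. In particular, the initial objects of a Rezk type form a proposition.

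A type $A$ is *simplicial* if $A\to A^Q$ is an equivalence for every proposition $Q$ of the form "$s\le t$ or $t\le s$", with $s,t:I$. If $I$ is linearly ordered, every type is simplicial.

**Lemma 1.** Let $M$ have simplicial fibres, and let $K'\subseteq K\to X$. Suppose that for each $k:K$ there are $s,t:I$ whose comparability implies $k\in K'$. Then $M[K]\to M[K']$ is an equivalence.

*Proof.* If $Q\Rightarrow P$ are propositions and $A\simeq A^Q$, then $A^P\simeq A^{P\times Q}\simeq A^Q\simeq A$. Apply this with $P=(k\in K')$ and take the product over $k$. ∎

For $i:I$ put
$$T_i=\{t:I\mid t\ge i\},\qquad S_i=\{t\in T_i\mid i=0\text{ or }t=1\}.$$
The sum over $i$ of the inclusions $S_i\subseteq T_i$ is $\Lambda^2_1\subseteq\Delta^2$. For $u:I\to X$ and $m:M(u0)$, let $L_M(u,m)$ be the fibre of $M[I]\to M(u0)$ over $m$. It is the type of lifts of $u$ starting at $m$.

**Definition 2.** A family $M$ over $X$ is **cocartesian** if:

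- **(C1)** Its fibres are simplicial and Rezk.
- **(C2)** For all $i:I$ and $u:T_i\to X$, the restriction $M[T_i]\to M[S_i]$ is an equivalence.
- **(C3)** Each $L_M(u,m)$ has an initial object. These initial objects are the *cocartesian arrows*.
- **(C4)** In any triangle of the total space whose edge $01$ is cocartesian, the edge $12$ is cocartesian if and only if the edge $02$ is.

A *cocartesian functor* is a map over $X$ preserving cocartesian arrows. A family is *covariant* if each $L_M(u,m)$ is contractible. A **left family** is a covariant family with simplicial fibres that satisfies (C2).

All these notions are stable under base change. We record some immediate consequences.

- By (C1), $L_M(u,m)$ is Rezk, so the type of cocartesian lifts of $(u,m)$ is contractible.
- Taking the product over $i$ in (C2) shows that $M$ is *inner*: $M[\Delta^2]\simeq M[\Lambda^2_1]$ for every triangle in $X$.
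- The fibres $A$ of a covariant family are *$I$-null*, meaning $A\simeq A^I$. They are then null for simplices, which are retracts of cubes, and hence are Rezk. So left families are cocartesian, and $\mathrm{Left}(X)$ is full in both $\mathrm{Coc}(X)$ and $\mathcal X_{/X}$.
- An $I$-null object $A$ of $\mathcal X$ that is a simplicial type is a left family over $1$. Indeed $A^{T_i}\simeq A$ because $T_i$ is a retract of $I$, and $A^{S_i}\simeq A\times_{A^{(i=0)}}(A^I)^{(i=0)}\simeq A$.

**Lemma 3.** Let $M$ be inner with simplicial fibres, and let $e\in L=L_M(u,m)$. Evaluation at $1$ induces an equivalence
$$e/L\;\longrightarrow\; e(1)/M(u1).$$
If $u$ is constant, the constant arrow at $m$ is initial in $L$.

*Proof.* The type $e/L$ consists of sections $\sigma(s,t):M(ut)$ over $I^2$ that agree with $e(t)$ on $\{s=0\text{ or }t=0\}$. By Lemma 1, a section over $I^2$ is a pair of sections over $\{s\le t\}$ and $\{t\le s\}$ that agree on the diagonal.

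Let $D$ be the type of sections over $\{t\le s\}$ that are constantly $m$ on $\{t=0\}$. Restriction to $\{s=1\}$ and restriction to the diagonal give two maps $D\to L$. They have the common section $\ell\mapsto((s,t)\mapsto\ell(t))$. The first is an equivalence by innerness, so the second is too.

Therefore $e/L$ is equivalent, by restriction, to the type of sections over $\{s\le t\}$ extending $e$ on $\{s=0\}$. By innerness, restriction to $\{t=1\}$ identifies this type with $e(1)/M(u1)$.

Now let $u$ and $e$ be constant, so $e(1)/M(u1)=L$. The map $\ell\mapsto((s,t)\mapsto\ell(s\wedge t))$ is a section both of the equivalence just obtained and of the target map $e/L\to L$. So the target map is an equivalence, which says that $e$ is initial. ∎

## 3. Four properties of cocartesian families

**Lemma 4.** $\mathrm{Coc}(X)$ and $\mathrm{Left}(X)$ have finite limits, computed in $\mathcal X_{/X}$.

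*Proof.* The terminal family is a left family. Let $P=A\times_CB$ be a pullback of cocartesian functors. Conditions (C1), (C2) and covariance pass to $P$, and $L_P=L_A\times_{L_C}L_B$.

The initial objects of $L_A$ and $L_B$ both map to the unique initial object of $L_C$, so they define a point of $L_P$. Any point with initial components is initial, since hom types commute with pullbacks. This proves (C3). By uniqueness, an arrow of $P$ is cocartesian exactly when its components are. This gives (C4) and the universal property in $\mathrm{Coc}(X)$. ∎

**Lemma 5.** Let $\phi:X\to I$, and let $j:X_0\to X$ be the inclusion of $\{\phi=0\}$. The adjunction $j^*\dashv j_*$ restricts to an adjunction between $\mathrm{Coc}(X)$ and $\mathrm{Coc}(X_0)$, with invertible counit. Both functors preserve left families.

*Proof.* Let $A\in\mathrm{Coc}(X_0)$. Since $(j_*A)(x)=\prod_{\phi x=0}A(x)$, (C1) holds.

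Given $u:T_i\to X$, put $a=\phi u(i)$ and $b=\phi u(1)$. Phoa's principle for $t\mapsto\phi u(i\vee t)$ gives $a\le b$ and $\phi u(t)=a\vee(t\wedge b)$ on $T_i$. In particular, $u$ lands in $X_0$ if $b=0$. Put
$$T'=\{t\in T_i\mid (a=0\text{ and }t=0)\text{ or }b=0\}.$$
This is contained in the zero set of $\phi u$. A point $t$ of that zero set lies in $T'$ whenever $t$ and $b$ are comparable. By Lemma 1, $(j_*A)[K]\simeq A[K\cap T']$ for every subtype $K\subseteq T_i$, compatibly with restriction.

Suppose $K$ contains every $t\in T_i$ with $t=0$. Then $T'=(K\cap T')\cup\{t\in T_i\mid b=0\}$. Hence $(j_*A)[T_i]\to(j_*A)[K]$ is a base change of
$$\prod_{b=0}A[T_i]\longrightarrow\prod_{b=0}A[K].$$
Taking $K=S_i$ proves (C2). Taking $i=0$ and $K=\{0\}$ gives
$$L_{j_*A}(u,m)\simeq\prod_{b=0}L_A(u,m).$$
This proves (C3) and preservation of covariance. It also gives the following description:

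> An arrow of $j_*A$ over $u$ is cocartesian if and only if $\phi u(1)=0$ implies that it is cocartesian in $A$.

For (C4), the assertions about the edges $12$ and $02$ are both conditional on $\phi$ vanishing at the last vertex. Under that condition the whole triangle lies over $X_0$, because each point of $\Delta^2$ has an arrow to the last vertex. So (C4) follows from (C4) for $A$.

The description also shows that $j_*$ preserves cocartesian functors and that the unit $M\to j_*j^*M$ is cocartesian. The counit is invertible because $j$ is a monomorphism. ∎

**Lemma 6.** Let $\pi:\Gamma\times\Delta^k\to\Gamma$ be the projection and $v$ its section at the last vertex $(1,\dots,1)$. On cocartesian families, $v^*\dashv\pi^*$, with counit the canonical equivalence $\varepsilon:v^*\pi^*\simeq\mathrm{id}$.

*Proof.* For $(\gamma,x):\Gamma\times\Delta^k$ consider the arrow $t\mapsto(\gamma,x_1\vee t,\dots,x_k\vee t)$. Let $PM(\gamma,x)$ be the type of cocartesian arrows of $M$ over it. This is a subobject of a dependent product, preserved by cocartesian functors, so it is functorial in $M$. Evaluation at $0$ is an equivalence $PM\to M$. We obtain a natural map
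$$\eta_M=\mathrm{ev}_1\circ\mathrm{ev}_0^{-1}:M\to\pi^*v^*M.$$

This map is cocartesian. Indeed, a cocartesian arrow $e$ gives a square $\sigma$ with $\sigma(-,0)=e$, with $\sigma(-,1)=\eta_Me$, and with every $\sigma(s,-)$ cocartesian. Applying (C4) to one triangle shows that the diagonal is cocartesian. Applying it to the other shows that $\eta_Me$ is.

Constant arrows are cocartesian by Lemma 3, so $v^*\eta$ and $\eta\pi^*$ are invertible. Consider the maps $g\mapsto\varepsilon\circ v^*g$ and $f\mapsto\pi^*f\circ\eta$ between $\mathrm{Map}(M,\pi^*B)$ and $\mathrm{Map}(v^*M,B)$. By naturality, their two composites are composition with the equivalences $\pi^*\varepsilon\circ\eta\pi^*$ and $\varepsilon v^*\circ v^*\eta$. So both maps are equivalences. ∎

**Proposition 7.** A cocartesian functor $g:M\to N$ over $\Gamma\times\Delta^n$ is an equivalence if it is one over $\Gamma\times\{k\}$ for every vertex $k$.

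*Proof.* First let $n=1$. Work internally and fix $\gamma:\Gamma$, so that $M$ and $N$ are families over $I$ with $g_0,g_1$ invertible.

*Step 1: $M[I]\to N[I]$ is an equivalence.* Since $g_0$ is invertible, it suffices to treat $L_M(\mathrm{id},m)\to L_N(\mathrm{id},gm)$ for each $m:M(0)$. Let $e$ be the cocartesian lift at $m$. Both maps in
$$L_M(\mathrm{id},m)\longleftarrow e/L_M(\mathrm{id},m)\longrightarrow e(1)/M(1)$$
are equivalences, by initiality and Lemma 3. The same holds for $ge$ in $N$. The map $g$ induces a map between these spans. It is invertible on the right-hand terms because $g_1$ is, and so it is invertible on the left-hand terms.

*Step 2: $M[T_i]\to N[T_i]$ is an equivalence for every $i:I$.* By (C2),
$$M[T_i]\simeq M[S_i]\simeq M(1)\times_{M(1)^{(i=0)}}M[I]^{(i=0)},$$
and likewise for $N$. By Step 1, $g$ is invertible on all three terms.

*Step 3: $g_i$ is an equivalence.* For $m:M(i)$ and $t\in T_i$, let $s_M(m)(t)$ be the endpoint of the cocartesian lift at $m$ of $r\mapsto i\vee(r\wedge t)$. When $t=i$ this arrow is constant. So $s_M:M(i)\to M[T_i]$ is a section of evaluation at $i$. Since $g$ is cocartesian, it commutes with both the section and the evaluation. Thus $g_i$ is a retract of the equivalence in Step 2.

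Induction on $n$ now gives the statement over $\Gamma\times I^n$. Finally, pull back along the retraction $I^n\to\Delta^n$ given by $x\mapsto(x_1,\,x_1\wedge x_2,\,\dots)$, which sends vertices to vertices. ∎

## 4. Proof of Theorem A

For $x\in\Delta^n$ set $x_0=1$ and $x_{n+1}=0$. A monotone map $\alpha:[m]\to[n]$ acts by $(\alpha x)_k=x_{\min\{l\,\mid\,\alpha l\ge k\}}$, with $\min\emptyset=m+1$. Put
$$\Delta^n_{\le k}=\{x_{k+1}=0\}\cong\Delta^k.$$
The formula for the action, together with $0\neq 1$, gives
$$\alpha^{-1}(\Delta^n_{\le k})=\begin{cases}\Delta^m_{\le l}&\text{if } l \text{ is the largest index with }\alpha l\le k,\\ \emptyset&\text{if there is no such index.}\end{cases}\tag{1}$$

Define $\Lambda:\mathcal X_{/\Gamma\times\Delta^n}\to\mathrm{Fun}([n],\mathcal X_{/\Gamma})$ by $(\Lambda W)_k=W\times_{\Delta^n}\Delta^n_{\le k}$. It preserves colimits. Let $G$ be its right adjoint.

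### Coherent naturality of $G$

For a diagram $D:J\to\mathcal X$, the ∞-category $\mathrm{Fun}(J,\mathcal X)_{/D}$ is contravariantly functorial in $(J,D)$. A morphism $(\alpha:J'\to J,\ D'\to D\alpha)$ acts by restriction followed by pullback. Apply this to the span
$$([n],\mathrm{const}\,\Gamma)\xleftarrow{\ \rho\ }([n],\Gamma\times\Delta^n_{\le\bullet})\xrightarrow{\ \iota\ }([0],\Gamma\times\Delta^n),$$
which is natural in $(\Gamma,[n])$. We obtain natural transformations $\rho^*$ and $\iota^*$. Objectwise, $\Lambda=\rho_!\iota^*$ and $G=\iota_*\rho^*$.

A map of cocartesian fibrations that preserves cocartesian edges and has fibrewise right adjoints has a relative right adjoint [HA, dual of 7.3.2.6]. So the functors $G$ assemble into one functor between the corresponding cocartesian fibrations over $\mathcal X^{op}\times\mathbf\Delta^{op}$. It defines a natural transformation exactly when the mates
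$$(f\times\alpha)^*G\longrightarrow G\,f^*\alpha^*$$
are invertible, for all $f:\Gamma'\to\Gamma$ and $\alpha:[m]\to[n]$.

We check this on left adjoints. At $W\in\mathcal X_{/\Gamma'\times\Delta^m}$ and $k\in[n]$, the conjugate map is
$$\operatorname*{colim}_{l\,:\,\alpha l\le k}\ W\times_{\Delta^m}\Delta^m_{\le l}\longrightarrow W\times_{\Delta^n}\Delta^n_{\le k}.$$
The indexing poset is empty or has a largest element, so this is an equivalence by (1). Thus $G$ is natural in $(\Gamma,[n])$.

### Restriction to cocartesian families

Let $j_k:\Gamma\times\Delta^n_{\le k}\to\Gamma\times\Delta^n$ be the inclusion and $\pi_k$ the projection from its domain to $\Gamma$. Put $R_k=j_{k*}\pi_k^*$. The unit of $j_k^*\dashv j_{k*}$ gives $\theta_k:R_{k+1}\to R_k$.

For diagrams $A,F$ of shape $[n]$ in any ∞-category,
$$\mathrm{Map}(A,F)\simeq\mathrm{Map}(A_0,F_0)\times_{\mathrm{Map}(A_0,F_1)}\mathrm{Map}(A_1,F_1)\times\dots\times_{\mathrm{Map}(A_{n-1},F_n)}\mathrm{Map}(A_n,F_n).\tag{2}$$
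Taking $A=\Lambda W$ yields
$$GF\simeq R_0F_0\times_{R_0F_1}R_1F_1\times_{R_1F_2}\dots\times_{R_{n-1}F_n}R_nF_n.\tag{3}$$
By Lemmas 4 and 5, $G$ restricts to
$$G:\mathrm{Fun}([n],\mathrm{Coc}(\Gamma))\to\mathrm{Coc}(\Gamma\times\Delta^n),$$
and (3) is a limit in $\mathrm{Coc}(\Gamma\times\Delta^n)$. The restriction is still natural, since factoring through a replete subcategory is a property.

### The restriction is an equivalence

Write $M_k$ for the restriction of $M$ to the vertex $k$. By Lemmas 5 and 6, the functor $R_k$ on cocartesian families has left adjoint $M\mapsto M_k$, with invertible counit. The conjugates of the $\theta_k$ define a diagram
$$\mathrm{St}(M)=(M_0\to M_1\to\dots\to M_n).$$
By (3) and (2), $\mathrm{Map}(M,GF)\simeq\mathrm{Map}(\mathrm{St}(M),F)$, naturally in $F$. So $\mathrm{St}\dashv G$.

The $k$-th component of the counit is $(GF)_k\to(R_kF_k)_k\simeq F_k$. Over the vertex $k$, the functor $R_l$ is terminal for $l<k$, and $\theta_l$ is invertible for $l\ge k$. So (3) shows that the counit is invertible.

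By a triangle identity, $\mathrm{St}$ inverts the unit. By Proposition 7, the unit is invertible. Hence $G$ is an equivalence.

Both $G$ and $\mathrm{St}$ preserve left families. For $n=1$, the map $M_0\to M_1$ is the restriction to the vertex $0$ of the transport map $\eta$ of Lemma 6. This proves Theorem A. ∎

## 5. Proof of Theorem B

### The universes

Let $U=U_{coc}$ be the union of all subobjects of $\mathcal U$ over which the universal family is cocartesian. By locality, the family over $U$ is cocartesian. If $X\to\mathcal U$ classifies a cocartesian family, locality shows that its image lies in $U$. So $U$ represents $\Gamma\mapsto\mathrm{Coc}^{sm}(\Gamma)^{\simeq}$.

By (3), $G$ preserves smallness, and clearly $\mathrm{St}$ does. Theorem A therefore gives
$$\mathrm{Map}(\Gamma,U^{\Delta^n})\simeq\mathrm{Map}([n],\mathrm{Coc}^{sm}(\Gamma)),$$
naturally in $(\Gamma,[n])$. This is part 1. The right side is a complete Segal space, which gives part 2.

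The same formula shows that $\mathrm{Coc}^{sm}$ sends colimits in $\mathcal X$ to limits of ∞-categories. Taking the limit of Theorem A over the simplices $[n]\to\mathcal C$ gives part 3. The proofs for left families are identical.

For the examples, we regard set-valued presheaves as $\mathcal E$-valued ones in the usual way, and use the following observation.

**(Gen)** If $K$ is set-valued, the slice over $K$ is generated under colimits by the maps $e\times c\to c\to K$, with $e\in\mathcal E$ and $c$ representable.

Indeed, the objects $e\times c$ generate. A map $e\times c\to K$ splits $e$ into summands on each of which the map is given by one element of $K(c)$.

### Simplicial objects

In $s\mathcal E$ take $I=\Delta^1$. It is linearly ordered, and Phoa's principle is the identity $I^I\cong\Delta^2$. For $e\in\mathcal E$ let $X(e)$ be the simplicial space $\mathrm{Map}(e,X_\bullet)$. These functors are jointly conservative and preserve limits and cotensors by simplicial sets.

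**Proposition 8.** Let $p:Y\to X$ be a map in $s\mathcal E$.

1. It satisfies (C2) if and only if it is inner. It is a left family if and only if it is a left fibration.
2. It is cocartesian if and only if the following holds:

   (★) For every $e$, the pullback of $p(e)$ to each simplex of $X(e)$ is a cocartesian fibration of ∞-categories, and all restriction maps $Y(e)\to Y(e')$ preserve locally cocartesian edges.
3. Both classes are local.

Part 1 concerns maps that are inner over their whole base. The Segal types in a context that are not based Segal, found in [BSWY], are only fibrewise Segal.

*Proof.* (1) Inner maps are those right orthogonal to $e\times K\to e\times K'$ for all $e$ and all inner anodyne $K\to K'$ [HTT, 2.3.2.1, 2.3.2.4]. Condition (C2) is orthogonality to all base changes of $\Lambda^2_1\to\Delta^2$ along maps $Z\to I$, where $\Delta^2\to I$ is $x_2$. By (Gen), it suffices to show that the base change along each $\phi:\Delta^n\to\Delta^1$ is inner anodyne.

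If $\phi$ is constant, this base change is an isomorphism. Otherwise write $\Delta^n=A\star B$, with $A$ and $B$ the two fibres of $\phi$. The base change is
$$(A\times\Delta^1)\cup\big((A\times\{1\})\star B\big)\ \subseteq\ (A\times\Delta^1)\star B.$$
This is the pushout-join of the right anodyne map $A\times\{1\}\to A\times\Delta^1$ with $\emptyset\to B$. It is therefore inner anodyne [HTT, 2.1.2.3].

Left fibrations are exactly the covariant maps, and they are inner [CRS]. This gives the second assertion.

(2) Put $Q=Y\times_XX^I$. The fibres of $q:Y^I\to Q$ are the types $L(u,m)$. Let $V=(Y^I)^I\times_{Q^I}Q$ be the object of arrows in these fibres. By (1), $p$ is cocartesian exactly when there is a subobject $C\subseteq Y^I$ such that:

- (i) $p$ is inner and $Y\to Y^{\mathbb E}\times_{X^{\mathbb E}}X$ is invertible;
- (ii) $C\to Q$ is invertible;
- (iii) the target map to $Y^I$, from the part of $V$ with source in $C$, is invertible;
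- (iv) the subobjects "$01,12\in C$" and "$01,02\in C$" of $Y^{\Delta^2}$ coincide.

First let $\mathcal E$ be spaces and assume (i)–(iv). By (i), the pullback of $p$ to a simplex is a functor of ∞-categories. By (ii) and (iii) it is locally cocartesian, and the vertices of $C$ are exactly the locally cocartesian edges. By (iv) these edges compose, so the functor is a cocartesian fibration [HTT, 2.4.2.8].

Conversely, suppose $p$ is a cocartesian fibration over every simplex. By descent in simplicial spaces and Lurie's straightening over the categories $[n]$, it is a pullback of the universal cocartesian fibration of ∞-categories. Conditions (i)–(iv) are stable under pullback, so we may assume $p$ is a cocartesian fibration of ∞-categories.

Let $C$ be the full subcategory of cocartesian arrows. Then (i) is clear. The functor $q$ has a fully faithful left adjoint with image $C$, by the Chevalley criterion [RV, 5.2.8]. This gives (ii) and (iii). Condition (iv) is composition and cancellation of cocartesian arrows [HTT, 2.4.1.7].

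For general $\mathcal E$ and a given $C$, conditions (i)–(iv) can be tested at each $e$. So cocartesian maps satisfy (★). If (★) holds, the full subobjects $C(e)\subseteq Y^I(e)$ just constructed form a subpresheaf of $Y^I$. By (ii) it is equivalent to $Q$, so it is an object of $s\mathcal E$. Hence $p$ is cocartesian.

(3) Write $X\langle K\rangle=(X^K)_0$. By the definition of cocartesian edges in complete Segal spaces, (★) is equivalent to the following conditions in $\mathcal E$:

- the maps $Y_n\to Y\langle\Lambda^n_k\rangle\times_{X\langle\Lambda^n_k\rangle}X_n$ for $0<k<n$, and the map $Y_0\to Y\langle\mathbb E\rangle\times_{X\langle\mathbb E\rangle}X_0$, are invertible;
- there is a subobject $H\subseteq Y_1$ such that $H\to Y_0\times_{X_0}X_1$ is invertible, and $Y_2\to Y\langle\Lambda^2_0\rangle\times_{X\langle\Lambda^2_0\rangle}X_2$ is invertible where the edge $01$ lies in $H$.

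Such an $H$ consists of the locally cocartesian edges, so it is unique and compatible with base change. If these conditions hold over a cover of $X$, the subobjects $H$ agree on overlaps and glue. Each remaining condition says that a map over some $X_n$ is invertible, and that map commutes with base change in $X$. So the conditions descend.

Left fibrations are characterized by $Y_n\simeq Y_0\times_{X_0}X_n$ for all $n$, which descends for the same reason. ∎

### Sites with products and cubical objects

In case (b), let $J\in\mathcal A$ represent the interval. Then $X^I=X(-\times J)$. So Phoa's principle passes from $\mathrm{PSh}(\mathcal A)$ to $\mathcal X$, and $(-)^I$ preserves jointly effective-epimorphic families.

The shapes $1$, $I$, $T_i$ and $\Delta^2$ are retracts of $I^2$. Hence each condition in Definition 2 has the form "for all $\sigma:I^2\to X$, the family $\sigma^*M$ over $I^2$ has a certain property". If the $X_\lambda$ cover $X$, then the $X_\lambda^{I^2}$ cover $X^{I^2}$. Both classes are therefore local.

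It remains to show that covariant families of cubical objects are left families. Write $NP$ for the cubical nerve of a poset $P$. Let $\mathcal L$ consist of the maps of cubical sets whose product with each $e\in\mathcal E$ is left orthogonal to all covariant maps. It is closed under homotopy pushouts, retracts, composition and right cancellation.

If $P$ has a least element $\bot$, then $\{\bot\}\to NP$ is in $\mathcal L$, because it is a retract of $NP\times\{0\}\to NP\times I$. The section sends $\bot$ to $(\bot,0)$ and any other $x$ to $(x,1)$. The retraction sends $(x,0)$ to $\bot$ and $(x,1)$ to $x$.

By cancellation, $\mathcal L$ contains the nerve of every map preserving least elements. By pushout and cancellation again,
$$NP'\cup NP''\to NP\quad\text{is in }\mathcal L\tag{4}$$
whenever the inclusions $P'\cap P''\subseteq P'$ and $P''\subseteq P$ preserve least elements.

By (Gen), two kinds of maps must be checked, for a cube $c=[1]^n$ and monotone $\phi,\psi:c\to[1]$.

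- *Simplicial fibres.* The map is (4) with $P=c$, $P'=\{\phi\le\psi\}$ and $P''=\{\psi\le\phi\}$. If $\phi(\bot)=\psi(\bot)=0$, then (4) applies. Otherwise $P'$ or $P''$ is all of $c$.
- *Condition (C2).* The map is (4) with $P=\{(z,t)\mid\phi z\le t\}$, $P'=c\times\{1\}$ and $P''=\phi^{-1}(0)\times[1]$. If $\phi(\bot)=0$, then (4) applies. Otherwise $P'=P$.

This completes the proof of Theorem B. ∎

**Example.** Let $\mathcal A$ be the category of nonempty topological spaces of cardinality at most the continuum, and $J$ the Sierpiński space. Open subsets of $Z\times J$ are nested pairs of open subsets of $Z$, so Phoa's principle holds and case (b) applies.

Given $\phi,\psi:Z\to J$, put $Z'=\{\phi\le\psi\}$ and $Z''=\{\psi\le\phi\}$. The set $Z'\setminus Z''$ lies in the interior of $Z'$, and symmetrically. So $Z$ is the pushout of $Z'$ and $Z''$ along their intersection, and every representable presheaf is simplicial.

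A $T_1$ space is also $I$-null. Thus, for $\mathcal U$ large enough, the $T_1$ spaces in $\mathcal A$ are points of $U_{left}$, and the arrows between them are the continuous maps. Here cubes do not detect equivalences: $\mathbb R_{\mathrm{discrete}}\to\mathbb R$ induces a bijection on maps from every cube.

## 6. Proof of Theorem C

### Part 1

Call the given equivalences $\Phi$. For $w:I\to B$ and $x\le y$ in $I$, put
$$w_{x,y}=\Phi\big(r\mapsto w(x\vee(r\wedge y))\big):E(wx)\to E(wy).$$
Then $w_{0,1}=\Phi(w)$. Also $w_{x,y}$ is the identity if $x=y$ or if $w$ is constant.

*The fibres are $I$-null.* Fix $a:B$ and put $A=E(a)$. For $u:\hom_B(a,a)$, define an arrow of the Rezk type $A^A$ by $\epsilon_u(t)=u_{t,1}\circ u_{0,t}$.

Let $\sigma:I\to\hom_B(a,a)$ start at $u$, and write $\sigma(s,t)=\sigma(s)(t)$. Define a square in $A^A$ by
$$K(s,t)=\sigma(s,-)_{t,1}\circ\sigma(-,t)_{0,s}\circ\sigma(0,-)_{0,t}.$$
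Since $\sigma(-,0)$ and $\sigma(-,1)$ are constant, the edge $K(-,0)$ is $\Phi\circ\sigma$ and the edge $K(-,1)$ is constant. The edge $K(0,-)$ is $\epsilon_u$. Commutativity of the square gives:

$(*)$ Up to isomorphism, $\epsilon_u$ is $\Phi\circ\sigma$ followed by another arrow.

For $u=\mathrm{id}_a$ the arrow $\epsilon_u$ is constant. Since $\Phi$ is an equivalence, $(*)$ shows that every arrow of $A^A$ with source $\mathrm{id}_A$ has a retraction. Every endomorphism of $\mathrm{id}_A$ is therefore invertible, because its retraction also has a retraction.

Let $f:I\to A$ be any arrow, and put $x_0=f(0)$. For $x:A$ let $u_x=\Phi^{-1}(\mathrm{const}_x)$. The formula
$$z(t)(x)=\epsilon_{u_x}(t)(x_0)$$
defines an endomorphism of $\mathrm{id}_A$, so $z$ is invertible.

Apply $(*)$ to $\sigma(s)=u_{f(s)}$ and evaluate at $x_0$. It says that the invertible arrow $z(-)(x_0)$ is, up to isomorphism, $f$ followed by another arrow. So every arrow of $A$ has a retraction, and hence every arrow is invertible. Since $A$ is Rezk, it is $I$-null.

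*The family is covariant.* For $w:I\to B$, evaluation $E[I]\to E(w0)$ has the section $m\mapsto(t\mapsto w_{0,t}m)$. Given $\ell:E[I]$ and $t:I$, the formula
$$r\mapsto w_{r\wedge t,\,t}\big(\ell(r\wedge t)\big)$$
gives an arrow in $E(wt)$ from $w_{0,t}\ell(0)$ to $\ell(t)$. As $E(wt)$ is $I$-null, this arrow gives an identification of its endpoints. So the section is an inverse. ∎

### Part 2

Let $\mathcal A$ be the full subcategory of the arrow category of $\mathbf\Delta$ on the surjections $z:[n]\to[k]$. A morphism is a monotone map of domains carrying fibres into fibres. Let $d,c:\mathcal A\to\mathbf\Delta$ be the domain and codomain functors. In $\mathrm{PSh}(\mathcal A)$ put $I=d^*\Delta^1$. This is a linear order with $0\ne1$.

The representable $z$ is a subobject of $d^*\Delta^n$, and $z\times I$ is its preimage in $d^*(\Delta^n\times\Delta^1)$. The usual decomposition of the prism therefore writes $z\times I$ as the union of the representables $z\circ s^j:[n+1]\to[k]$, for $0\le j\le n$, glued in a chain along copies of $z$. Here the $s^j$ are the codegeneracies. It follows that $I^I=d^*((\Delta^1)^{\Delta^1})$, so Phoa's principle holds.

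Put $A=c^*\Delta^1$. A family over $I$ is a presheaf on pairs $(z,\phi)$ with $\phi:[n]\to[1]$. Define
$$M(z,\phi)=\begin{cases}A(z)=\mathrm{Hom}([k],[1])&\text{if }\phi(0)=0,\\ *&\text{if }\phi(0)=1.\end{cases}$$
The restriction maps are those of $A$, or the unique map to the point.

This family is covariant. Indeed, fix a map $z\times I\to I$. Every piece of the decomposition above, every gluing face, and the face $z\times\{0\}$ has first vertex $(0,0)$. All the inclusions between them induce the identity on $[k]$. So $M$ sends these inclusions to bijections, and sections over $z\times I$ restrict bijectively to sections over $z\times\{0\}$.

The end fibres of $M$ are $A$ and $1$. In particular $A$ is $I$-null, so it is a left family over the point. By Lemma 5, $M'(i)=A^{(i=0)}$ is also covariant with end fibres $A$ and $1$. Both families have the unique map $A\to1$ as transport.

At $z=\phi=\mathrm{id}_{[1]}$, the set $M(z,\phi)$ has three elements. The subobject $\{\phi=0\}$ of $z$ is terminal, so $M'(z,\phi)=\mathrm{Hom}([0],[1])$ has two. Hence $M\not\simeq M'$. ∎
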